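\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{nosep,label=(\roman*),leftmargin=*}

\newcommand{\eremk}{\hbox{}\hfill\rule{0.8ex}{0.8ex}}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bp}{\mathbf p}
\newcommand{\nn}{\mathbf n}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dom}{D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\curl}{curl}
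\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf A viscous capillary liquid has finitely many oscillating modes\\[4pt]
for almost every viscosity, but not for all}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A viscous liquid in a vessel has only finitely many oscillating normal modes if surface tension is neglected. We study the old question whether this remains true with surface tension.
The model consists of the linearized Navier--Stokes equations in two or three dimensions, a no-slip wall of arbitrary smooth shape, and a capillary free surface that does not touch the wall.
The answer is negative. For a generic wall there is a residual set of viscosities for which infinitely many eigenvalues are nonreal and the root vectors do not form a basis.
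On the other hand, for every wall and all viscosities outside a set of Hausdorff dimension zero, only finitely many eigenvalues are nonreal and the root vectors form a Riesz basis. A Riesz basis with brackets exists for every viscosity.
The proofs perturb a selfadjoint problem, as does the modal analysis by local form subordination that Demkowicz, Halla and Melenk developed for leaky waveguides. Here the selfadjoint reference problem has two interlacing branches of eigenvalues, and the exceptional viscosities come from their collisions.
\end{abstract}

\section{Introduction}

The small motions of a viscous liquid with a free surface are usually described by normal modes with time dependence $e^{-\lambda t}$. This description underlies the study of sloshing, of drops and bubbles, and of liquids in low gravity \cite{MBKST}. A real eigenvalue $\lambda$ corresponds to an aperiodic decay and a nonreal one to a damped oscillation. Since viscosity acts most strongly on small scales, one expects that only finitely many modes oscillate.

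Without surface tension this is a theorem of S.~G.~Krein \cite{Krein,AKL}. For every vessel the number of nonreal eigenvalues is finite, and it is zero if the viscosity is large. The basis properties of the modes are also well understood in that case \cite{Greenlee,Markus,KK}. These results rest on the fact that the eigenvalues of the surface modes tend to $0$ while those of the interior modes tend to $\infty$. With surface tension both branches tend to $\infty$, and the argument breaks down. Finiteness is then known in separable geometries such as the spherical drop, whose characteristic equation goes back to \cite{Chandrasekhar,Reid}. For general vessels the theory of Kopachevsky and his coauthors gives discreteness and localization of the spectrum and completeness of the root vectors; see \cite{MBKST} and \cite[Chap.~9]{KK}. It leaves open two questions, which to our knowledge have not been answered since:
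\begin{enumerate}[label=(Q\arabic*)]
\item Is the number of nonreal eigenvalues finite for every vessel, as it is for the sphere?
\item Do the root vectors form a basis?
\end{enumerate}

Our perturbative point of view follows the work of Demkowicz, Halla and Melenk \cite{DHM} on waveguides. They change variables to isolate a selfadjoint part of a nonselfadjoint modal problem. They then compare the individual matrix entries of the remainder with the distances between the unperturbed eigenvalues, which is the \emph{local form subordination} of Mityagin and Siegl \cite{MS} (see \cite{MS26} for multiple eigenvalues). The outcome is a Riesz basis in two norms, with finitely many Jordan chains. The theorem of \cite{MS} does not apply to our problem, because the eigenvalues are not separated. However, the coupling between an interior mode and a surface mode with comparable eigenvalues is smaller than any negative power of these eigenvalues. A very weak separation of the two branches from each other therefore suffices. We obtain the following results for free surfaces that do not meet the wall.
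\begin{enumerate}[label=(\alph*)]
\item For every viscosity the root vectors form a Riesz basis with brackets, and $\Im\lambda=O(|\lambda|^{-N})$ for every $N$ (Theorem~\ref{thm:all}).
\item For every vessel, (Q1) and (Q2) have a positive answer for all viscosities outside a set of Hausdorff dimension zero (Theorem~\ref{thm:ae}).
\item For a generic vessel, both have a negative answer for a residual set of viscosities, in particular for arbitrarily large ones (Theorem~\ref{thm:generic}).
\end{enumerate}
Thus the general finiteness statement is false. Free surfaces with a contact line are not covered, and we make no claim about them.

Three further tools are classical. Block diagonalization by a Riccati equation is described in \cite{Tretter}. That colliding eigenvalues of opposite sign type tend to leave the real axis is familiar from Hamiltonian stability theory \cite{MacKay}. Our genericity argument follows the transversality method of \cite{Uhlenbeck,Teytel}; generic simplicity for the Stokes operator with Dirichlet conditions was shown in \cite{OZ,CKL}.

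The paper proceeds as follows. Section~\ref{sec:problem} states the eigenvalue problem. Section~\ref{sec:modal} constructs the change of variables and proves (a). Section~\ref{sec:ae} treats viscosities for which the branches are separated and proves (b). Section~\ref{sec:jordan} shows that collisions produce Jordan chains and proves (c), using a genericity result from Appendix~\ref{app}.\\
\emph{Notation:} $H^s$ are the usual Sobolev spaces, and $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)^d$. For a sesquilinear form we write $a[u]:=a(u,u)$. The space of bounded operators is $\LL(X,Y)$. A set is residual if it contains a countable intersection of dense open sets.

\section{Formulation of the problem}\label{sec:problem}

Let $d\in\{2,3\}$, and let $\Omega$ be a bounded connected open subset of $\R^d$ or of $\mathbb T^{d-1}\times\R$, with $C^\infty$ boundary and outer normal $\nn$. The boundary is the disjoint union of two nonempty compact sets, the wall $S$ and the connected equilibrium free surface $\Gamma$. The liquid has density $1$, viscosity $\nu>0$ and surface tension $\sigma>0$. A mode consists of a velocity $u$, a pressure $p$ and a normal displacement $\eta$ of $\Gamma$ with mean zero such that
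\begin{subequations}\label{eq:strong}
\begin{align}
-\nu\Delta u+\nabla p=\lambda u,\qquad \div u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }S,\\
(2\nu e(u)-p)\nn&=(\sigma\Delta_\Gamma\eta-q\eta)\nn&&\text{on }\Gamma,\\
u\cdot\nn&=-\lambda\eta&&\text{on }\Gamma.
\end{align}
\end{subequations}
Here $e(u)$ is the symmetric gradient. The real function $q\in C^\infty(\Gamma)$ accounts for the body force and the curvature of $\Gamma$. Throughout we assume that the equilibrium is stable.

\begin{assumption}\label{ass}
The form $(\eta,\zeta)_Z:=\int_\Gamma\sigma\nabla_\Gamma\eta\cdot\nabla_\Gamma\bar\zeta+q\eta\bar\zeta$ is positive definite on the space $Z$ of functions in $H^1(\Gamma)$ with mean zero.
\end{assumption}

The simplest example is a horizontally periodic layer over an uneven bottom in uniform gravity. There $\Gamma$ is flat and $q\ge0$ is constant.

Let $Z^s$ consist of the elements of $H^{s+1}(\Gamma)$ with mean zero, with norm $\|\cdot\|_s$. Then $Z^0=Z$, and $(\cdot,\cdot)_Z$ extends to a duality between $Z^s$ and $Z^{-s}$. Let
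\[
V:=\{u\in H^1(\Omega)^d\colon\div u=0,\ u|_S=0\},\qquad
a(u,v):=2\int_\Omega e(u):e(\bar v),\qquad \gamma u:=u\cdot\nn|_\Gamma,
\]
and let $H$ be the closure of $V$ in $L^2(\Omega)^d$. By Korn's inequality $a$ is coercive on $V$. It defines a positive selfadjoint operator $A$ in $H$ with normalized eigenpairs $(\mu_j,\psi_j)$, and $\mu_j\ge cj^{2/d}$ by the min-max principle. We use two standard facts; for the second see \cite{ADN,Beale}.
\begin{enumerate}[label=(F\arabic*)]
\item The map $\gamma\colon V\to Z^{-1/2}$ is bounded and onto. It extends to a bounded map $H\to Z^{-3/2}$.
\item Let $k\ge0$ be an integer. If $u\in V$ satisfies $a(u,v)=(f,v)+\int_\Gamma g\,\overline{\gamma v}$ for all $v\in V$, then $\|u\|_{H^{k+2}(\Omega)}\le C_k(\|f\|_{H^k(\Omega)}+\|g\|_{H^{k+1/2}(\Gamma)})$.
\end{enumerate}
Adjoints are taken with respect to $(\cdot,\cdot)$ and $(\cdot,\cdot)_Z$. For $G:=A^{-1}\gamma^*$, (F1) gives
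\begin{equation}\label{eq:G}
a(G\eta,v)=(\eta,\gamma v)_Z,\qquad a[G\eta]\sim\|\eta\|_{1/2}^2\qquad(\eta\in Z^{1/2},\ v\in V).
\end{equation}

The energy space is $\HH:=H\times Z$, and $\VV:=V\times Z^{1/2}$ is compactly embedded in it. The norms of $H$, $Z$ and $\HH$ are all written $\|\cdot\|$. For $x=(u,\eta)$ and $y=(v,\zeta)$ we define the Hermitian forms
\[
\ft(x,y):=\nu a(u,v)+(\eta,\gamma v)_Z+(\gamma u,\zeta)_Z,\qquad [x,y]:=(u,v)-(\eta,\zeta)_Z .
\]
In weak form, \eqref{eq:strong} asks for $\lambda\in\mathbb C$ and $x\in\VV\setminus\{0\}$ with
\begin{equation}\label{eq:weak}
\ft(x,y)=\lambda[x,y]\qquad\forall y\in\VV .
\end{equation}
This is the eigenvalue problem of the operator $T$ in $\HH$ given by $\ft(x,y)=[Tx,y]$ for all $y\in\VV$, on its maximal domain in $\VV$. Since $a$ is coercive and $\gamma$ is onto, $\ft$ induces an isomorphism $\VV\to\VV'$. Hence $\ft-\lambda[\cdot,\cdot]$ is Fredholm of index zero.

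\begin{definition}[sign type]
An eigenvalue is of positive (negative) type if $[x,x]>0$ ($[x,x]<0$) for all its eigenvectors $x$. In both cases it is called definite.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\lambda$ be an eigenvalue with eigenvector $x=(u,\eta)$. Then:
\begin{enumerate}
\item $\|x\|^2\Re\lambda=\nu a[u]>0$.
\item The root spaces of $\lambda$ and of any $\lambda'\ne\bar\lambda$ are $[\cdot,\cdot]$-orthogonal. In particular, $[x,x]=0$ if $\lambda\notin\R$.
\item If $\lambda$ is definite, then it is real and semisimple.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) test \eqref{eq:weak} with $(u,-\eta)$, and note that $u=0$ would force $\eta=0$ by (F1). Statement (ii) follows from $[Tx,y]=[x,Ty]$ on $\dom(T)$. If $\lambda$ is real and $x=(T-\lambda)x'$, the same identity gives $[x,x]=[x',(T-\lambda)x]=0$. Together with (ii) this proves (iii).
\end{proof}

Our goal is to decide, in dependence on $\nu$, whether all large eigenvalues are definite and whether the root vectors of $T$ form a basis of $\HH$.

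\section{Modal analysis}\label{sec:modal}

\subsection{Local subordination of the coupling}

Let $\Op^r$ be the class of linear operators that are bounded from $Z^s$ to $Z^{s-r}$ for every $s\in\R$. It is closed under adjoints, and orders add under composition.

\begin{lemma}\label{lem:orders}
For every integer $k\ge1$ we have $\gamma A^{-k}\in\LL(H,Z^{2k-3/2})$ and $\Lambda_k:=\gamma A^{-k}\gamma^*\in\Op^{3-2k}$.
\end{lemma}
\begin{proof}
By (F2), $A^{-k}$ maps $H$ to $H^{2k}(\Omega)^d$, and the trace theorem gives the first claim. For $s=\frac32,\frac52,\dots$, (F2) shows that $G$ maps $Z^s$ to $H^{s+1/2}(\Omega)^d$. Hence $\Lambda_k=\gamma A^{1-k}G$ maps $Z^s$ to $Z^{s+2k-3}$. As $\Lambda_k$ is symmetric, duality and interpolation extend this to all real $s$.
\end{proof}

\begin{remark}
To leading order the interior modes are the eigenvectors of $\nu A$, and the surface modes are those of $\nu^{-1}\Lambda_1$. If $\Lambda_1\chi=b\chi$ and $\|\chi\|=1$, then $\|\chi\|_{2-2k}\le C_kb^{2-2k}$, so that Lemma~\ref{lem:orders} yields
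\[
|(\gamma\psi_j,\chi)_Z|=\mu_j^k\,|(\gamma A^{-k}\psi_j,\chi)_Z|\le C_k\,\mu_j^k\,b^{2-2k}.
\]
Although the coupling $\gamma$ is unbounded, its entries with $\mu_j\sim b$ decay faster than any power. This resembles the local subordination condition of \cite{MS,DHM}.
\eremk
\end{remark}

\subsection{A change of variables}

We fix an integer $N\ge2$ and an interval $I=[\nu_-,\nu_+]\subset(0,\infty)$, and we set $\delta:=\min\{\frac12,(16\nu_+)^{-1/2}\}$. Constants may depend on $N$ and $I$. The next lemma provides an operator whose graph is almost invariant under $T$.

\begin{lemma}\label{lem:L}
For $\nu\in I$ there is $L\in\LL(H,Z^{1/2})$ with the following properties.
\begin{enumerate}
\item The norms of $L$ and $\partial_\nu L$ in $\LL(H,Z)$ are at most $\delta$, and $LL^*\in\Op^{-1}$.
\item $K:=L^*+\nu^{-1}G$ belongs to $\LL(Z,V)$, and $a(K\eta,K\zeta)=(P\eta,\zeta)_Z$ with $P\in\Op^0$.
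\item There is $R\in\LL(H,Z^N)$ such that for all $(u,\zeta)\in\VV$
\begin{equation}\label{eq:R}
\nu a(u,L^*\zeta)+(Lu,\gamma L^*\zeta)_Z+(\gamma u,\zeta)_Z=(Ru,\zeta)_Z .
\end{equation}
\end{enumerate}
All these operators are polynomials in $\varepsilon:=1/\nu$ with coefficients in the stated classes.
\end{lemma}
\begin{proof}
\emph{Step 1:} Let $\ell:=N+2$. For $Q\in\Op^1$ put
\[
\mathcal F(Q):=\sum_{k=1}^\ell\varepsilon^kQ^{k-1}\Lambda_k .
\]
The $k$-th term has order $2-k$, so $\mathcal F(Q)-\varepsilon\Lambda_1\in\Op^0$. If $Q,Q'\in\Op^1$ and $Q-Q'\in\Op^r$, then the terms with $k=1$ agree and the others differ by an operator of order $r+1-k$. Thus $\mathcal F(Q)-\mathcal F(Q')\in\Op^{r-1}$. Applying $\mathcal F$ to $\varepsilon\Lambda_1$ a total of $\ell$ times, we obtain $Q\in\Op^1$ with $E:=Q-\mathcal F(Q)\in\Op^{-\ell}$. Define
\[
L_0:=-\sum_{k=1}^\ell\varepsilon^kQ^{k-1}\gamma A^{-k}.
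\]
By Lemma~\ref{lem:orders} the $k$-th term maps $H$ to $Z^{k-1/2}$. We have $L_0\gamma^*=E-Q$, and a shift of the summation index gives $\nu L_0A=-\gamma+QL_0+\varepsilon^\ell Q^\ell\gamma A^{-\ell}$ on $\dom(A)$. Therefore
\[
R_0:=\nu L_0A+(L_0\gamma^*)L_0+\gamma=EL_0+\varepsilon^\ell Q^\ell\gamma A^{-\ell}\in\LL(H,Z^N).
\]

\emph{Step 2:} Let $\Pi$ be the $Z$-orthogonal projection onto a finite-dimensional space of smooth functions, independent of $\nu$, and set $L:=(1-\Pi)L_0$. Note that $\Pi\in\Op^r$ for every $r$. The coefficients of $L_0$ are compact from $H$ to $Z$, so $\Pi$ can be chosen such that the norm bounds in (i) hold. Up to factors $1-\Pi$, the operator $LL^*$ is a linear combination of the operators $Q^{k-1}\Lambda_{k+l}(Q^*)^{l-1}$ with $k,l\ge1$. Their order is $1-k-l\le-1$, which proves (i).

\emph{Step 3:} We have
\[
K=\varepsilon G\Pi-\sum_{k=2}^\ell\varepsilon^kA^{-k}\gamma^*(Q^*)^{k-1}(1-\Pi),
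\qquad a(A^{-k}\gamma^*\eta,A^{-l}\gamma^*\zeta)=(\Lambda_{k+l-1}\eta,\zeta)_Z .
\]
Hence $a(K\eta,K\zeta)=(P\eta,\zeta)_Z$ for smooth $\eta,\zeta$, where $P$ is a sum of smoothing terms and of terms of order $3-k-l$ with $k,l\ge2$. This proves (ii). By \eqref{eq:G} it also shows that $L^*\in\LL(Z^{1/2},V)$.

\emph{Step 4:} For $u\in\dom(A)$ and smooth $\zeta$, identity \eqref{eq:R} holds with
\[
R:=\nu LA+(L\gamma^*)L+\gamma=(1-\Pi)R_0+\Pi\gamma-(1-\Pi)(L_0\gamma^*)\Pi L_0 .
\]
Each of the last three terms lies in $\LL(H,Z^N)$, the second one by (F1). Density gives (iii).
\end{proof}

We now change variables by
\[
W(u,\eta):=(u+L^*\eta,\ \eta+Lu).
\]
Since $\delta<1$, this is an automorphism of $\HH$. It is also an automorphism of $\VV$, because $L$ maps $H$ to $Z^{1/2}$ and $L^*$ maps $Z^{1/2}$ to $V$. By \eqref{eq:G} and \eqref{eq:R},
\begin{align}
\ft(Wx,Wy)&=a_1(u,v)-a_2(\eta,\zeta)+(Ru,\zeta)_Z+(\eta,Rv)_Z,\nonumber\\
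[Wx,Wy]&=m_1(u,v)-m_2(\eta,\zeta),\label{eq:JW}
\end{align}
where
\begin{align*}
a_1(u,v)&:=\nu a(u,v)+(Lu,\gamma v)_Z+(\gamma u,Lv)_Z,& m_1(u,v)&:=(u,v)-(Lu,Lv)_Z,\\
a_2(\eta,\zeta)&:=\nu^{-1}a(G\eta,G\zeta)-\nu a(K\eta,K\zeta),& m_2(\eta,\zeta)&:=(\eta,\zeta)_Z-(L^*\eta,L^*\zeta).
\end{align*}
The forms $m_1,m_2$ are equivalent inner products on $H$ and $Z$. More precisely,
\begin{equation}\label{eq:m}
\tfrac34\|w\|^2\le m_i[w]\le\|w\|^2,\qquad|\partial_\nu m_i[w]|\le2\delta^2\|w\|^2 .
\end{equation}
Since $|(Lu,\gamma u)_Z|\le C\|u\|a[u]^{1/2}$, the form $a_1$ is closed and semibounded on $V$. The same holds for $a_2$ on $Z^{1/2}$ by \eqref{eq:G} and Lemma~\ref{lem:L}(ii). Let $D_1,D_2$ be the associated selfadjoint operators in $(H,m_1)$ and $(Z,m_2)$. By the min-max principle their eigenvalues $\alpha_j$ and $\beta_n$ satisfy, for large indices and uniformly on $I$,
\begin{equation}\label{eq:weyl}
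\alpha_j\ge cj^{2/d},\qquad \beta_n\sim n^{1/(d-1)} .
\end{equation}
Let $M:=1-LL^*$. The identity $M^{-1}=\sum_{j<2k}(LL^*)^j+(LL^*)^kM^{-1}(LL^*)^k$, for arbitrary $k$, shows that $M^{-1}\in\Op^0$. Thus $D_2$ is the restriction of $M^{-1}(\nu^{-1}\Lambda_1-\nu P)\in\Op^1$ to a domain containing $Z^1$. We denote this element of $\Op^1$ by $D_2$ as well. With $F:=M^{-1}R\in\LL(H,Z^N)$ we arrive at
\begin{equation}\label{eq:block}
\widetilde T:=W^{-1}TW=D+\begin{pmatrix}0&F^\dagger\\-F&0\end{pmatrix},\qquad D:=\begin{pmatrix}D_1&0\\0&D_2\end{pmatrix},
\end{equation}
where $F^\dagger$ is the adjoint with respect to $m_1$ and $m_2$. As $\widetilde T-D$ is bounded, \eqref{eq:weyl} shows that the resolvent of $T$ lies in the Schatten class of order $4$. So the spectrum is discrete, and by Weyl's inequality the eigenvalues, repeated according to algebraic multiplicity, satisfy
\begin{equation}\label{eq:sum}
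\sum_i|\lambda_i|^{-4}<\infty .
\end{equation}

\subsection{Results for arbitrary viscosity}

The low surface modes shift the interior eigenvalues by a small amount that we cannot neglect. We account for it by the form
\[
\fp_z(u,v):=a_1(u,v)-z\,m_1(u,v)-\sum_{k=0}^{N-1}z^{-k-1}m_2(D_2^kFu,Fv),\qquad u,v\in V .
\]
The terms of the sum are bounded on $H$ and smooth in $\nu$. For real $z\neq0$ the form $\fp_z$ is Hermitian.

\begin{lemma}\label{lem:ev}
Let $\widetilde T(u,\eta)=\lambda(u,\eta)$ with $\|(u,\eta)\|=1$ and $|\lambda|\ge1$. Then
\begin{equation}\label{eq:eta}
\eta=\tilde\eta-\sum_{k=0}^{N-1}\lambda^{-k-1}D_2^kFu,\qquad\text{where}\quad
\|\tilde\eta\|\dist(\lambda,\spec D_2)\le C|\lambda|^{-N},
\end{equation}
and
\begin{equation}\label{eq:u}
|\fp_\lambda(u,v)|\le C|\lambda|^{-N}\|v\|\qquad\forall v\in V .
\end{equation}
\end{lemma}
\begin{proof}
The second row of \eqref{eq:block} reads $\eta=\lambda^{-1}D_2\eta-\lambda^{-1}Fu$. Iterating it $N$ times gives the representation in \eqref{eq:eta} with $\tilde\eta:=\lambda^{-N}D_2^N\eta$. In particular $\|\tilde\eta\|_{-N}\le C|\lambda|^{-N}$. The sum in \eqref{eq:eta} lies in $Z^1$, so $\tilde\eta\in\dom(D_2)$. Moreover $(D_2-\lambda)\tilde\eta=\lambda^{-N}D_2^NFu$, and selfadjointness of $D_2$ yields the bound in \eqref{eq:eta}. Inserting the representation into the first row of \eqref{eq:block} gives $\fp_\lambda(u,v)=-(\tilde\eta,Rv)_Z$. This is bounded by $C\|\tilde\eta\|_{-N}\|Rv\|_N$, which proves \eqref{eq:u}.
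\end{proof}

\begin{theorem}\label{thm:all}
Let Assumption~\ref{ass} hold and let $\nu>0$ be arbitrary. Then:
\begin{enumerate}
\item For every $N$ there is $C_N$ such that all eigenvalues of $T$ satisfy $|\Im\lambda|\le C_N|\lambda|^{-N}$.
\item The root vectors of $T$ form a Riesz basis with brackets. That is, there are $0=r_0<r_1<\dots$ tending to $\infty$ such that the spectral subspaces for $r_{k-1}<\Re\lambda<r_k$ form an unconditional basis of subspaces of $\HH$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Proof of (i):} For nonreal $\lambda$, Lemma~\ref{lem:basic}(ii) and \eqref{eq:JW} give $m_1[u]=m_2[\eta]$ in Lemma~\ref{lem:ev}, hence $\|\eta\|\ge\frac12$. For large $|\lambda|$ it follows that $\|\tilde\eta\|\ge\frac14$. Now use \eqref{eq:eta} and $\spec D_2\subset\R$.

\emph{Proof of (ii):} By \eqref{eq:weyl}, $D_1$ has $O(r^{3/2})$ and $D_2$ has $O(r^2)$ eigenvalues below $r$. So for large $k$ we find $r=r_k\in(2^k,2^{k+1})$ with
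\[
\dist(r,\spec D_1)\ge cr^{-1/2},\qquad\dist(r,\spec D_2)\ge cr^{-1}.
\]
Let $\Re z=r$ and $Y_i:=(D_i-z)^{-1}$. Then $\|Y_1\|\le C(r^{-1/2}+|\Im z|)^{-1}$. From $Y_2=-z^{-1}-z^{-2}D_2+z^{-2}Y_2D_2^2$ on $Z^2$, and by taking adjoints, we get $\|Y_2F\|+\|F^\dagger Y_2\|\le C/|z|$. Hence $\Sigma:=D_1-z+F^\dagger Y_2F$ is invertible for large $k$, with $\|\Sigma^{-1}\|\le C\|Y_1\|$ and $\|\Sigma^{-1}-Y_1\|\le C\|Y_1\|^2/|z|$. Block elimination gives
\[
(\widetilde T-z)^{-1}-(D-z)^{-1}=
\begin{pmatrix}\Sigma^{-1}-Y_1&-\Sigma^{-1}F^\dagger Y_2\\ Y_2F\Sigma^{-1}&-Y_2F\Sigma^{-1}F^\dagger Y_2\end{pmatrix}.
\]
The norm of this difference is at most $C|z|^{-1}(\|Y_1\|+\|Y_1\|^2)$, whose integral over the line $\Re z=r$ is $O(r^{-1/2})$. On large semicircles to the left of the line the difference is $O(|z|^{-2})$. Thus the Riesz projections $\mathcal P_k$ of $\widetilde T$ and $\mathcal P_k^0$ of $D$ for $\Re z<r_k$ satisfy $\|\mathcal P_k-\mathcal P_k^0\|\le C2^{-k/2}$. The finitely many remaining $r_k$ are chosen so that their lines avoid the spectrum. It follows that $\mathcal P_k\to1$ strongly, and that the sums of the $\mathcal P_k-\mathcal P_{k-1}$ over arbitrary finite sets of indices are uniformly bounded. This is the claim.
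\end{proof}

\section{Finiteness and basis properties for separated branches}\label{sec:ae}

When the viscosity grows, interior modes decay faster and surface modes decay more slowly. The two branches therefore come close to each other only for few values of $\nu$. No separation within a branch will be needed.

Fix an integer $\kappa\ge3$ and use Section~\ref{sec:modal} with $N:=4\kappa+4$. For large $n$ let $e_{1n}(\nu)\le e_{2n}(\nu)\le\dots$ be the eigenvalues of the Hermitian form $\fp_{\beta_n(\nu)}$ with respect to $(\cdot,\cdot)$.

\begin{lemma}\label{lem:sep}
For all $\nu\in I$ outside a set of Hausdorff dimension at most $2/\kappa$ there is $n_0$ such that
\begin{equation}\label{eq:sep}
|e_{jn}(\nu)|>n^{-\kappa}\qquad\forall j\ge1,\ n\ge n_0 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1:} We have $\partial_\nu a_2[\eta]=-\nu^{-1}a_2[\eta]+O(\|\eta\|^2)$. The quotient $\rho:=a_2[\eta]/m_2[\eta]$ is bounded below, so \eqref{eq:m} and the choice of $\delta$ give
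\[
-C\rho-C'\le\partial_\nu\rho\le-\frac{\rho}{2\nu_+}+C'
\]
uniformly in $\eta$. The integrated forms of these inequalities pass to the min-max values. Hence $\beta_n$ is Lipschitz continuous in $\nu$, and for large $n$
\[
-C\beta_n\le\partial_\nu\beta_n\le-\frac{\beta_n}{4\nu_+}\qquad\text{a.e. on }I .
\]

\emph{Step 2:} We have $\partial_\nu a_1[u]\ge a[u]-C\|u\|a[u]^{1/2}\ge-C\|u\|^2$. By Step~1 the derivative of the sum in $\fp_{\beta_n(\nu)}[u]$ is $O(\|u\|^2)$. Using \eqref{eq:m} and $2\delta^2\le1/(8\nu_+)$, we obtain for large $n$
\[
\frac{d}{d\nu}\,\fp_{\beta_n(\nu)}[u]\ge\Big(\frac{3\beta_n}{16\nu_+}-2\delta^2\beta_n-C\Big)\|u\|^2\ge\|u\|^2 .
\]
By the min-max principle, $e_{jn}(\nu')-e_{jn}(\nu)\ge\nu'-\nu$ for $\nu'>\nu$.

\emph{Step 3:} Since $e_{jn}\ge\frac12\nu_-\mu_j-\beta_n-C$, only indices $j\le Cn$ can satisfy $|e_{jn}|\le1$ somewhere on $I$. By Step~2, the set where $\min_j|e_{jn}|\le n^{-\kappa}$ is covered by $Cn$ intervals of length $2n^{-\kappa}$. The series $\sum_nn^{1-\kappa s}$ converges for $s>2/\kappa$. So the points that lie in infinitely many of these sets form a set of dimension at most $2/\kappa$.
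\end{proof}

\begin{lemma}\label{lem:dich}
Let $\nu$ satisfy \eqref{eq:sep}. For every sufficiently large eigenvalue $\lambda$, one of the following alternatives holds for all normalized eigenvectors $(u,\eta)$ of $\widetilde T$ belonging to $\lambda$:
\begin{enumerate}
\item $\|\eta+\lambda^{-1}Fu\|\le C|\lambda|^{-2}$, and $\lambda$ is of positive type;
\item $\|u\|\le C|\lambda|^{-2}$, and $\lambda$ is of negative type.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dist(\lambda,\spec D_2)\ge|\lambda|^{-N/2}$, then \eqref{eq:eta} gives the estimate in (i). Otherwise $|\lambda-\beta_n|<|\lambda|^{-N/2}$ for some $n$, and $n_0\le n\le C|\lambda|^2$ by \eqref{eq:weyl}. The form $\fp_\lambda-\fp_{\beta_n}$ is bounded on $H$ with norm $O(|\lambda|^{-N/2})$. So \eqref{eq:u} yields $|\fp_{\beta_n}(u,v)|\le C|\lambda|^{-N/2}\|v\|$. By \eqref{eq:sep},
\[
\|u\|\le Cn^\kappa|\lambda|^{-N/2}\le C|\lambda|^{2\kappa-N/2}=C|\lambda|^{-2}.
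\]
In both cases the sign type is read off from \eqref{eq:JW} and \eqref{eq:m}.
\end{proof}

\begin{theorem}\label{thm:ae}
Fix $\Omega$, $\sigma$ and $q$ such that Assumption~\ref{ass} holds. There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension zero such that for every $\nu\notin\mathcal E$:
\begin{enumerate}
\item All but finitely many eigenvalues are definite. In particular, there are only finitely many nonreal eigenvalues and finitely many eigenvalues that are not semisimple.
\item There is a Riesz basis $\{x_i\}$ of $\HH$ consisting of root vectors of $T$, and $\{|\lambda_i|^{-1/2}x_i\}$ is a Riesz basis of $\VV$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal E$ be the set of $\nu$ for which (i) or (ii) fails. We show that \eqref{eq:sep} implies both. Then $\mathcal E\cap I$ has dimension at most $2/\kappa$ for all $I$ and $\kappa$, which proves the theorem. Statement (i) follows from Lemmas~\ref{lem:dich} and \ref{lem:basic}.

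\emph{Step 1:} Let $\lambda_*$ be large, and let $\HH_0$ be the finite-dimensional sum of the root spaces for $|\lambda|\le\lambda_*$. In the remaining eigenspaces we choose bases $x_i=W(u_i,\eta_i)$ with $[x_i,x_j]=\pm\delta_{ij}$. They are $[\cdot,\cdot]$-orthogonal to $\HH_0$, and their norms are uniformly bounded by Lemma~\ref{lem:dich}. We claim that
\begin{equation}\label{eq:bessel}
\Big\|\sum_ic_ix_i\Big\|^2\le C\sum_i|c_i|^2 .
\end{equation}
It suffices to treat the two sign types separately.

For the vectors of negative type, $\sum_i\|u_i\|^2<\infty$ by Lemma~\ref{lem:dich} and \eqref{eq:sum}. Since $m_2(\eta_i,\eta_j)=\delta_{ij}+m_1(u_i,u_j)$, the Gram matrices of $\{u_i\}$ and $\{\eta_i\}$ are both bounded on $\ell^2$.

Next take finitely many vectors of positive type, and let $\mathfrak g$ be the norm of the matrix with entries $m_1(u_i,u_j)=\delta_{ij}+m_2(\eta_i,\eta_j)$. The operator $F\colon H\to Z$ is Hilbert--Schmidt because it maps into $Z^N$. Hence $\sum_i\|Fu_i\|^2\le C\mathfrak g$, and Lemma~\ref{lem:dich} and \eqref{eq:sum} give
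\[
\mathfrak g\le1+\sum_i\|\eta_i\|^2\le C+C\lambda_*^{-2}\mathfrak g .
\]
For large $\lambda_*$ this bounds $\mathfrak g$ and $\sum_i\|\eta_i\|^2$ independently of the chosen vectors. This proves \eqref{eq:bessel}.

\emph{Step 2:} If $x=x^0+\sum_ic_ix_i$ is a finite sum with $x^0\in\HH_0$, then $c_i=\pm[x,x_i]$. The inequality dual to \eqref{eq:bessel} gives $\sum_i|c_i|^2\le C\|x\|^2$, and then \eqref{eq:bessel} gives $\|x^0\|\le C\|x\|$. Thus
\begin{equation}\label{eq:riesz}
\|x\|^2\sim\|x^0\|^2+\sum_i|c_i|^2 .
\end{equation}
Such sums are dense by Theorem~\ref{thm:all}(ii). Adding a basis of root vectors of $\HH_0$, we obtain a Riesz basis of $\HH$.

\emph{Step 3:} Since $T\colon\dom(T)\to\HH$ is an isomorphism, $\{|\lambda_i|^{-1}x_i\}$ is a Riesz basis of $\dom(T)=W\dom(D)$. The form domain of $D$ is $\VV$, and $W\VV=\VV$. So $\VV$ is the interpolation space halfway between $\HH$ and $\dom(T)$, and the last claim follows by interpolation.
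\end{proof}

\section{Collisions and nontrivial Jordan chains}\label{sec:jordan}

We now show that the set $\mathcal E$ is in general not empty.

\subsection{Variation of the wall and local reduction}\label{sec:red}

Let $\UU$ be the set of real $h\in C^\infty(S)$ in a small open $C^2$-ball around $0$, with the $C^\infty$ topology. We extend $h\nn$ constantly along normals to a collar of $S$, multiply by a fixed cutoff function and add the identity. This gives a diffeomorphism $\Phi_h$ that equals the identity outside the collar, in particular near $\Gamma$. Set $\Omega_h:=\Phi_h(\Omega)$ and $S_h:=\Phi_h(S)$. The data $\Gamma$, $\sigma$, $q$ are unchanged, so Assumption~\ref{ass} holds for $\Omega_h$.

\begin{definition}
The wall $S_h$ is called simple if, for every $\nu>0$, all real eigenvalues of the problem in $\Omega_h$ have geometric multiplicity one.
\end{definition}

By Theorem~\ref{thm:simple} in the appendix, $S_h$ is simple for a residual set of $h\in\UU$.

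The Piola transform of $\Phi_h$ identifies the spaces $V$ of $\Omega$ and $\Omega_h$ and preserves $\gamma$. It turns $\ft-\lambda[\cdot,\cdot]$ into a form $\ff_\bp$ on the fixed space $\VV$ that depends analytically on $\bp=(\lambda,\nu,h)$, with $h$ measured in $C^2$.

Let $\bp_0$ be a point with real $\lambda$ at which the kernel of $\ff_{\bp_0}$ has the real basis $x_k=(u_k,\eta_k)$, $k=1,\dots,r$. The $u_k$ are linearly independent, and they are analytic in the interior because $(\nu\Delta+\lambda)\Delta u_k=0$. So there are real test functions $f_i$, supported in an interior ball outside the collar, with $(u_k,f_i)=\delta_{ik}$. Consider the bordered problem to find $x_k(\bp)\in\VV$ and numbers $\Theta_{ik}(\bp)$ with
\begin{equation}\label{eq:border}
\ff_\bp(x_k(\bp),y)=\sum_{i=1}^r\Theta_{ik}(\bp)(f_i,v)\quad\forall y=(v,\zeta)\in\VV,\qquad(u_k(\bp),f_i)=\delta_{ik}.
\end{equation}
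It has index zero. At $\bp_0$ it is injective, as one sees by testing with the $x_i$. It is therefore uniquely solvable near $\bp_0$, also for complex $\lambda$, and its solution is analytic in $\bp$. By uniqueness, and by differentiating \eqref{eq:border} with $y=x_i$,
\begin{equation}\label{eq:LS}
\ker\ff_\bp=\Big\{\sum_kc_kx_k(\bp)\colon\Theta(\bp)c=0\Big\},\qquad
\partial\Theta_{ik}(\bp_0)=(\partial\ff_{\bp_0})(x_k,x_i).
\end{equation}

For $r=1$ and fixed $h$ we have $\partial_\nu\Theta=a[u]>0$ and $\partial_\lambda\Theta=-[x,x]$. Near a geometrically simple real eigenvalue, the eigenvalues are thus the solutions of $\nu=\varphi(\lambda)$, where $\varphi$ is analytic and real on the real axis. By Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:speed}
\varphi'(\lambda)=\frac{[x,x]}{a[u]}=\frac\nu\lambda\,\frac{[x,x]}{\|x\|^2}\qquad\text{for real }\lambda .
\end{equation}

\subsection{Collisions of the two branches}

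\begin{lemma}\label{lem:types}
Let $\nu\notin\mathcal E$. There are infinitely many eigenvalues of negative type. For every large $z>0$ there is an eigenvalue of positive type within distance $C\sqrt z$ of $z$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:ae} we may expand in a Riesz basis of root vectors. Let $\HH_+$ be the closed span of the eigenvectors for eigenvalues of positive type, and define $\HH_-$ likewise. Then $\HH$ is the direct and $[\cdot,\cdot]$-orthogonal sum of $\HH_+$, $\HH_-$ and a finite-dimensional invariant subspace, and $\pm[x,x]\ge0$ on $\HH_\pm$. The form $[\cdot,\cdot]$ is negative definite on the infinite-dimensional space $\{0\}\times Z$. So $\HH_+$ has infinite codimension, which proves the first claim.

For the second claim fix $0\ne\phi\in C_c^\infty(\Omega)$, supported in a small ball, and write $(s_1,\dots,s_d)$ for the coordinates. Put $\psi:=\phi\exp(i\sqrt{z/\nu}\,s_1)$. Let $u$ be the $L^2$-normalization of $(\partial_2\psi,-\partial_1\psi)$, with third component $0$ if $d=3$. Then $x:=(u,0)$ satisfies $Tx=(-\nu\Delta u,0)$ and $\|(T-z)x\|\le C\sqrt z$. Decompose $x=x^++x^-+x^0$ accordingly. Each component satisfies the same bound, so $\|x^0\|\le Cz^{-1/2}$. From $1=[x,x]\le\|x^+\|^2+\|x^0\|^2$ we get $\|x^+\|\ge\frac12$ for large $z$. Expanding $x^+$ and $(T-z)x^+$ in the Riesz basis gives the claim.
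\end{proof}

\begin{lemma}\label{lem:coll}
Let the wall be simple. For every open interval $J\subset(0,\infty)$ and every $k>0$ there is $\nu_1\in J$ for which $T$ has a real eigenvalue $\lambda_1>k$ whose eigenvector satisfies $[x,x]=0$.
\end{lemma}
\begin{proof}
Choose $\nu_0\in J\setminus\mathcal E$. By Lemma~\ref{lem:types} there are eigenvalues $k<\lambda^+<\lambda^-$, of positive and negative type respectively, whose ratio is so close to $1$ that $\nu_0(\lambda^-/\lambda^+)^{1/2}\in J$. By \eqref{eq:speed} they continue as real analytic functions $\lambda^\pm(\nu)$ as long as $[x,x]\ne0$. Since $|[x,x]|\le\|x\|^2$,
\[
\nu\,\partial_\nu\lambda^+\ge\lambda^+,\qquad\nu\,\partial_\nu\lambda^-\le-\lambda^- .
\]
Let $[\nu_0,\nu_1)$ be the maximal interval on which both continuations exist, keep their types and satisfy $\lambda^+(\nu)<\lambda^-(\nu)$. The two inequalities give $\nu_1\le\nu_0(\lambda^-(\nu_0)/\lambda^+(\nu_0))^{1/2}$, so $\nu_1\in J$.

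The monotone functions $\lambda^\pm$ have limits at $\nu_1$. These exceed $k$, and they are eigenvalues because invertibility of $\ff_\bp$ is an open condition. Suppose that $[x,x]\ne0$ at both limits. Then exactly one branch $\lambda(\nu)$ passes through each of them. Hence the limits are distinct and both branches continue beyond $\nu_1$, contrary to maximality.
\end{proof}

By the Fredholm alternative, $[x,x]=0$ means that $x$ starts a Jordan chain of length at least two. Unfolding this chain gives the counterexample.

\begin{theorem}\label{thm:generic}
Let $d\in\{2,3\}$ and let Assumption~\ref{ass} hold. For every $h$ in a residual subset of $\UU$ there is a residual set of viscosities $\nu\in(0,\infty)$ for which problem \eqref{eq:strong} in $\Omega_h$ has the following properties.
\begin{enumerate}
\item It has infinitely many nonreal eigenvalues.
\item No sequence of its root vectors is a Schauder basis of $\HH$.
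\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:simple} we may assume that the wall is simple. Let $O_k$ be the set of $\nu$ for which there is a nonreal eigenvalue of modulus greater than $k$. Let $O_k'$ be the set of $\nu$ for which there is an algebraically simple eigenvalue whose Riesz projection has norm greater than $k$. Both sets are open, since $T^{-1}$ depends continuously on $\nu$ in norm. We show that they are dense.

Take $(\lambda_1,\nu_1)$ from Lemma~\ref{lem:coll}. By \eqref{eq:speed} we have $\varphi'(\lambda_1)=0$, and $\varphi$ is not constant because the spectrum is discrete. So
\[
\varphi(\lambda)=\nu_1+c(\lambda-\lambda_1)^l+O(|\lambda-\lambda_1|^{l+1}),\qquad c\in\R\setminus\{0\},\quad l\ge2 .
\]
If $(\nu-\nu_1)/c$ is negative and small, the equation $\varphi(\lambda)=\nu$ has a nonreal solution near $\lambda_1$. Hence $O_k$ meets $J$.

For real $\lambda\ne\lambda_1$ near $\lambda_1$ and $\nu=\varphi(\lambda)$ we have $\varphi'(\lambda)\ne0$. Thus $\lambda$ is definite, and so it is algebraically simple. Its Riesz projection is $y\mapsto[y,x]\,x/[x,x]$. By \eqref{eq:speed} its norm is $\nu/(\lambda|\varphi'(\lambda)|)$, which tends to $\infty$ as $\lambda\to\lambda_1$. Hence $O_k'$ meets $J$.

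On the residual set $\bigcap_{k\in\mathbb N}(O_k\cap O_k')$ statement (i) holds. For a Schauder basis of root vectors, the Riesz projection of each algebraically simple eigenvalue would be a coordinate projection. The coordinate projections of a Schauder basis are uniformly bounded, which proves (ii).
\end{proof}

\begin{remark}[on the exceptional set]
For a generic wall the set $\mathcal E$ is residual and has Hausdorff dimension zero. In particular, it cannot be replaced by a countable set in Theorem~\ref{thm:ae}, and the brackets cannot be dropped in Theorem~\ref{thm:all}. In contrast to \cite{Krein,AKL}, there is no viscosity above which all modes are aperiodic. The effect is absent for a flat bottom or for concentric spheres, where the colliding modes have different wave numbers and do not interact. By Theorem~\ref{thm:all}(i) the additional oscillations are extremely slow, so they would be hard to detect numerically.
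\eremk
\end{remark}

\appendix
\section{Can multiple eigenvalues be avoided for all viscosities at once?}\label{app}

Besides local elliptic regularity for the Stokes system with Dirichlet data, we use two known results.
\begin{enumerate}[label=(F\arabic*),start=3]
\item The image of a $C^1$ Fredholm map of negative index between separable Banach manifolds is meager \cite{Smale}.
\item Let $w$ solve the homogeneous stationary Stokes system in $\Omega$, with $w=0$ on $\Gamma$ and tangential data $w=\phi$ on $S$. The map from $\phi$ to the tangential part of $\partial_\nn w|_S$ is a classical pseudodifferential operator of order one, whose principal symbol is that of the half-space problem; see \cite{HW}.
\end{enumerate}
In the half-space $s>0$, data with frequency $\xi$ have the tangential profile $e^{-|\xi|s}$ if they are orthogonal to $\xi$, and $(1-|\xi|s)e^{-|\xi|s}$ if they are parallel to $\xi$. The symbol in (F4) is therefore
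\begin{equation}\label{eq:symbol}
\phi\mapsto|\xi|\phi+|\xi|^{-1}(\xi\cdot\phi)\,\xi .
\end{equation}

In this appendix all parameters and fields are real. Eigenvectors are smooth up to the wall. We write $\tau:=\partial_\nn u|_{S_h}$ and $\omega:=\curl u$. Since $u$ is divergence free and vanishes on $S_h$, the field $\tau$ is tangential and $\nabla u=\tau\otimes\nn$ there. Hence two eigenvectors satisfy
\begin{equation}\label{eq:wall}
\omega\cdot\omega'=\tau\cdot\tau'=2e(u):e(u')\qquad\text{on }S_h .
\end{equation}
A variation $\dot h$ moves $S_h$ with a velocity $\vartheta$. Its normal component $g:=\vartheta\cdot\nn$ is a fixed smooth positive multiple of $\dot h$. The derivative $\dot u$, at fixed points of space, of a family of fields that vanish on the moving wall satisfies
\begin{equation}\label{eq:udot}
\dot u=-g\tau\qquad\text{on }S_h .
\end{equation}

\begin{lemma}[Hadamard formula]\label{lem:had}
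For $x,x'\in\ker\ff_\bp$, the derivative of $\ff_\bp(x,x')$ in the direction $\dot h$ equals $-\nu\int_{S_h}g\,\tau\cdot\tau'$.
\end{lemma}
\begin{proof}
Let $\dot u,\dot u'$ be the derivatives of the Piola transforms of $u,u'$. They are divergence free, vanish near $\Gamma$ and satisfy \eqref{eq:udot}. By \eqref{eq:wall}, the motion of the domain of integration contributes $\nu\int_{S_h}g\,\tau\cdot\tau'$. By Green's formula and \eqref{eq:strong}, $\dot u$ contributes
\[
\nu a(\dot u,u')-\lambda(\dot u,u')=\int_{S_h}\dot u\cdot(2\nu e(u')-p')\nn=-\nu\int_{S_h}g\,\tau\cdot\tau',
\]
and $\dot u'$ contributes the same amount.
\end{proof}

\begin{theorem}\label{thm:simple}
The set of $h\in\UU$ for which $S_h$ is simple is residual in $\UU$.
\end{theorem}
\begin{proof}
\emph{Step 1: (Setup)} Consider the set of $h$ for which $\dim\ker\ff_\bp\ge2$ at some $(\lambda,\nu)$ in a given compact subset of $(0,\infty)^2$. It is closed, because the dimension of the kernel of a Fredholm operator is upper semicontinuous. So it suffices to show that simple walls are dense. Let $X$ be a separable Hilbert space that is continuously and densely embedded in $C^\infty(S)$. For instance, one can weight the Laplace--Beltrami eigenfunction expansion exponentially. We show that the walls that are not simple form a meager subset of $\UU\cap X$.

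We use the reduction of Section~\ref{sec:red} at a point $\bp_0$ with a kernel of dimension $r$. For $c\in\R^r$ put $x_c(\bp):=\sum_kc_kx_k(\bp)$, with velocity $u_c$ and vorticity $\omega_c$. By elliptic regularity for the transformed system, $u_c(\bp)\circ\Phi_h$ depends smoothly on $\bp\in\R^2\times X$ in every Sobolev norm near $S$. Its derivative $\dot u_c$ at $\bp_0$ in a direction $\dot h$, taken at fixed points of space, solves the homogeneous bordered problem, except that the condition on the wall is \eqref{eq:udot}.

The following consequence of (F3) will be applied three times. Let $\Psi$ be a $C^1$ map, defined near a point of $\R^l\times X$, whose differential at that point has rank greater than $l$. Then the nearby zeros of $\Psi$ lie on a submanifold of codimension $l+1$. The projection of this submanifold to $X$ has index $-1$, so the zeros project to a meager set. Since all spaces are separable, countably many such neighborhoods suffice in each application. By density the rank may be computed with arbitrary $\dot h\in C^\infty(S)$.

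\emph{Step 2: (Vanishing wall shear)} Let $\mathcal B_1$ be the set of $h$ such that, for some $(\lambda,\nu)$, some eigenvector has $\tau=0$ on a nonempty open part of the wall. We claim that $\mathcal B_1$ is meager. We may fix the open part as $\Phi_h(O)$, with $O$ taken from a countable base of $S$. Near a given pair of parameter and eigenvector of this kind, all such pairs are, by \eqref{eq:LS} and \eqref{eq:wall}, zeros of
\[
\Psi(\bp,c):=\omega_c(\bp)\circ\Phi_h|_O .
\]
If $\dot h$ is supported in $O$, then $g\tau_c=0$, and unique solvability of \eqref{eq:border} gives $\dot u_c=0$. The derivative of $\Psi$ in this direction is thus $(\vartheta\cdot\nabla)\omega_c=g\,\partial_\nn\omega_c$.

Suppose that $\partial_\nn\omega_c$ vanishes on $\Phi_h(O)$. Then $\omega_c$ solves $\nu\Delta\omega_c+\lambda\omega_c=0$ with zero Cauchy data there, so $\omega_c\equiv0$ by unique continuation. Now $u_c$ is harmonic with zero Cauchy data, so $u_c\equiv0$, which is impossible. Hence the differential of $\Psi$ has infinite rank, and the claim follows from Step~1.

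\emph{Step 3: (Orthogonal wall shears)} Let $\mathcal B_2$ be the set of $h\notin\mathcal B_1$ such that, for some $(\lambda,\nu)$, two eigenvectors satisfy $\tau\cdot\tau'\equiv0$. We claim that $\mathcal B_2$ is meager. As $h\notin\mathcal B_1$, there is a point of the wall where $\tau$ and $\tau'$ are both nonzero. For $d=2$ this shows that $\mathcal B_2$ is empty. For $d=3$ we use
\[
\Psi(\bp,c,c'):=\big(\omega_c(\bp)\cdot\omega_{c'}(\bp)\big)\circ\Phi_h|_S .
\]
On the wall we have $\omega'=\nn\times\tau'$, and therefore $\curl\dot u\cdot\omega'=\partial_\nn\dot u\cdot\tau'-((\tau'\cdot\nabla)\dot u)\cdot\nn$. Since $\dot u=-g\tau$ is tangential there, the last term is a smooth multiple of $g$. Up to a smooth multiple of $g$, the derivative of $\Psi$ is thus
\begin{equation}\label{eq:dPsi}
\partial_\nn\dot u\cdot\tau'+\tau\cdot\partial_\nn\dot u' .
\end{equation}
Let $w$ be the solution from (F4) in $\Omega_h$ with data $-g\tau$. Unique solvability of \eqref{eq:border} gives $\|\dot u\|_{H^1}\le C\|g\|_{H^{1/2}}$. Near the wall, $\dot u-w$ solves the Stokes system with right-hand side $\lambda\dot u$ and zero Dirichlet data. So its $H^3$-norm there is at most $C\|g\|_{H^{1/2}}$. The same applies to $\dot u'$.

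By \eqref{eq:symbol} and $\tau\cdot\tau'=0$, the map from $g$ to \eqref{eq:dPsi} is therefore, up to a compact operator from $H^{3/2}$ to $H^{1/2}$, a pseudodifferential operator of order one with principal symbol
\[
-2|\xi|^{-1}(\xi\cdot\tau)(\xi\cdot\tau') .
\]
This symbol does not vanish identically. So the differential of $\Psi$ is not compact between these spaces and has infinite rank. The claim follows from Step~1.

\emph{Step 4: (Conclusion)} Let $h\notin\mathcal B_1\cup\mathcal B_2$ and $\dim\ker\ff_{\bp_0}=r\ge2$. The functions $|\tau_1|^2$, $\tau_1\cdot\tau_2$, $|\tau_2|^2$ are linearly independent. Indeed, a nontrivial relation between them is given by a nonzero symmetric $2\times2$ matrix. If this matrix is semidefinite, some eigenvector has $\tau\equiv0$. If it is indefinite, the relation factors as $\tau\cdot\tau'\equiv0$ for two eigenvectors. Both cases have been excluded.

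By \eqref{eq:LS} and Lemma~\ref{lem:had}, the differential of $\Psi:=(\Theta_{11},\Theta_{12},\Theta_{22})$ at $\bp_0$ has rank $3$. All nearby points with a kernel of the same dimension $r$ satisfy $\Theta=0$. By Step~1 with $l=2$ they project to a meager subset of $X$. Taking the union over countably many neighborhoods and over $r\ge2$, and adding $\mathcal B_1\cup\mathcal B_2$, completes the proof.
\end{proof}

\end{document}
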